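\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sr}{\mathsf{R}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Defect modes at a band edge: the exact range of validity\\ of the homogenized description}
\author{Claude}
\date{Autonomous unpublished manuscript}
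\maketitle

\begin{abstract}
A weak defect in a one-dimensional periodic medium can trap a wave at an energy close to a band edge. Duch\^ene, Vuki\'cevi\'c and Weinstein showed that for $-\partial_x^2+Q+\lambda V$, with $V$ bounded and of finite first moment, the trapped state is described by a homogenized operator with a delta potential, up to a relative error $\O(\lambda^{1/4})$. We determine, among all relatively form-compact potentials, exactly those for which this description holds, with an eigenvalue that is isolated on the scale $\lambda^2$. The criterion has two parts: the integral defining the effective coupling must converge in a mean-square sense, and the attraction of $V$ at infinity must be strictly weaker than that coupling. Conditional convergence of the integral is sufficient. We also prove a two-sided estimate of the error, which is of exact order $\lambda$ under a first moment condition. For integrable $V$ we obtain estimates that are uniform over all open gaps, however high or narrow. The proofs rest on an exact reduction to a semibounded Jacobi matrix and on an induction over length scales.
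\end{abstract}

\section{Introduction}

A perfectly periodic medium does not trap waves, but in one dimension an arbitrarily weak defect can do so. The trapped state, or {\it defect mode}, has an energy close to the edge of a spectral band and extends over many periods. On that length scale the medium should look homogeneous, and the defect should look like a point. In this paper we determine when this picture is correct, and how accurate it is, for
\[
H_\lambda\ =\ -\partial_x^2+Q(x)+\lambda V(x),\qquad Q(x+1)=Q(x),\qquad \lambda>0 .
\]

Let $E_b(k)$, $k\in(-1/2,1/2]$, be the band functions of $H_0$, and let $E_*=E_b(k_*)$, $k_*\in\{0,1/2\}$, be a band edge adjacent to an open gap. Let $u$ be a real periodic or antiperiodic solution of $H_0u=E_*u$ with $\int_0^1u^2=1$, and let
\[
A\ =\ \frac1{8\pi^2}\,\partial_k^2E_b(k_*)\ \ne\ 0,\qquad \sigma=\sgn A .
\]
If $B$ is a real number with $AB<0$, the {\it homogenized operator} $-A\partial_x^2+\lambda B\delta_0$ has the single eigenvalue $-A\kappa^2$, with eigenfunction $e^{-\kappa|x|}$, where
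\begin{equation}\label{kappa}
\kappa\ =\ -\frac{\lambda B}{2A}\ >\ 0 .
\end{equation}
The main theorem of Duch\^ene, Vuki\'cevi\'c and Weinstein \cite[Theorem 3.4]{DVW} assumes that $Q$ is continuous, $V\in L^\infty$, $(1+|x|)V\in L^1$, and that $B=\int u^2V$ satisfies $AB<0$. It provides a locally unique eigenpair of $H_\lambda$ with
\begin{equation}\label{old}
E^\lambda=E_*-A\kappa^2\big(1+\O(\lambda^{1/4})\big),\qquad
\big\|\psi^\lambda-u\,e^{-\kappa|x|}\big\|_{\infty}=\O(\lambda^{1/4}).
\end{equation}

We summarize our results in the case where $V$ is a function with $\int_x^{x+1}|V|\to0$ as $|x|\to\infty$. No rate of decay is assumed. The full statements, in Section~\ref{sec:results}, cover all relatively form-compact distributions.

\begin{enumerate}
\item {\it The exact class of defects} (Theorem~\ref{thm:iff}). The asymptotics \eqref{old} hold with errors $o(1)$, for an eigenvalue at distance $\gtrsim\lambda^2$ from all others, if and only if
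\begin{equation}\label{intro1}
\lim_{R\to\infty}\ \frac1{R^2}\int_0^R\!\!\int_0^R\Big|\int_{-s}^tu^2V\,dx-B\Big|^2ds\,dt\ =\ 0
\end{equation}
and
\begin{equation}\label{intro2}
B_\infty\ \equiv\ \lim_{X\to\infty}\ \sup_{f=0\text{ on }[-X,X]}\ \frac{-\sigma\int u^2Vf^2}{\|f\|_{L^2}\|f'\|_{L^2}}\ <\ |B| .
\end{equation}
Up to absolute constants, $B_\infty$ is the mean-square distance near infinity between a primitive of $\sigma u^2V$ and the nondecreasing functions. If $\int u^2V$ converges to $B$ as an improper integral, then \eqref{intro1} holds and $B_\infty=0$.

\item {\it The size of the error} (Theorem~\ref{thm:rate}). We bound the errors in \eqref{old} from above and from below in terms of the primitive of $u^2V$. In particular, if $(1+|x|)^sV\in L^1$ with $0<s\le1$, then $\lambda^{1/4}$ can be replaced by $\lambda^s$, and this exponent is optimal. For every $V$ allowed in \eqref{old}, the error in the eigenfunction is of exact order $\lambda$.

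\item {\it All gaps at once} (Theorem~\ref{thm:unif}). For $V\in L^1$ with $\int V\neq0$, the constants can be chosen independently of the band edge, whatever the width of the gap. The small parameter is then $\lambda/\sqrt{1+|E_*|}$.
\end{enumerate}

We do not treat the degenerate case $B=0$, in which the homogenized operator has no bound state.

\subsection{Related work}

For $Q\equiv0$, the weakly coupled eigenvalue was expanded by Simon \cite{Simon}, and by Klaus \cite{Klaus77} under a first moment condition. Long-range potentials were considered in \cite{BGS,Klaus79}. For $Q\equiv0$ and $V\in L^1$, the leading term also follows from the norm resolvent convergence of scaled potentials to a delta potential \cite[Chapter I.3]{AGHH}. Czemerinski, Nunes and Shabanov \cite{CNS} recently gave a rate for the eigenvalue in that setting, in terms of a truncated moment like the one in Theorem~\ref{thm:unif}. For recent work in two dimensions see \cite{BSW}.

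For periodic $Q$, the results closest to \cite{DVW} are those of Borisov and Gadyl'shin \cite{BG}. They give an existence criterion and asymptotic expansions for compactly supported perturbations. Thresholds in gaps were also studied, for short-range potentials, by Fassari and Klaus \cite{FK} and by Zelenko \cite{Zelenko}. Thus an $\O(\lambda^3)$ remainder for the eigenvalue of a well-localized defect is not new. Frank and Simon \cite{FS} bound sums of gap eigenvalues for $V\in L^1$, and rapidly oscillating defects are treated in \cite{DVW2}. For eigenvalues in distant gaps at fixed coupling, see Gesztesy and Simon \cite{GS} on Zheludev's theorem, and Korotyaev \cite{Kor} for asymptotics when $V$ has compact support. Theorem~\ref{thm:unif} covers weak coupling and high energy by one estimate, without a moment condition.

All these works start from a decay hypothesis on $V$. We know of no earlier characterization of the potentials for which the homogenized description holds, even for $Q\equiv0$. The quotient in \eqref{intro2} is a one-sided version of a multiplicative form inequality that Maz'ya and Verbitsky \cite{MV05} characterized in terms of BMO; one-sided BMO spaces appear in \cite{MRT}.

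\subsection{Outline and remarks on the proof}

Section~\ref{sec:prelim} contains background material, and Section~\ref{sec:results} states the results. In Section~\ref{sec:tech} we reduce the eigenvalue problem near $E_*$, without approximation, to a problem for a Jacobi matrix. Its quadratic form is bounded below, even at an interior edge, and is close to that of a Schr\"odinger operator with no periodic background.

Section~\ref{sec:suff} proves sufficiency and the upper bound on the error, and Section~\ref{sec:nec} proves the converse statements. Condition \eqref{intro1} is obtained by using the eigenfunction at coupling $\lambda$ to build a trial function at coupling $2\lambda$. Condition \eqref{intro2} comes from an induction on length scales: if no eigenvalue crosses a fixed rescaled window, then distant parts of the defect cannot bind a state beyond that window. We use several standard devices, namely Agmon weights \cite{Agmon}, the IMS localization formula and the ground state representation \cite{CFKS}. Section~\ref{sec:unif} proves the uniform theorem by means of a Riccati equation. The appendices contain the proofs of the preliminary lemmata, of the description of $B_\infty$, and of the corollaries.

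\subsection{Notation}

All functions are real. We write $\|\cdot\|$ for the $L^2$ norm, $H^1=H^1(\RR)$, $H^1_*=\{f\in H^1:f(0)=0\}$ and $I_j=[j,j+1]$. For a symmetric form $q$ we write $q[f]=q[f,f]$. The {\it index} of $q$ is the maximal dimension of a subspace on which it is negative definite. The constants in $\lesssim$, $\approx$ and $\O$ do not depend on $\lambda$; unless stated otherwise, they may depend on $Q$, $V$, $B$ and the edge.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Solutions at a band edge}

Throughout, $Q$ is $1$-periodic and locally integrable. We use the following facts of Floquet theory \cite{BES}. The edge $E_*$ is a simple periodic or antiperiodic eigenvalue, so that $u(x+1)=\pm u(x)$ with $\pm1=e^{2\pi ik_*}$. Near $k_*$ one has $E_b(k)=E_*+4\pi^2A(k-k_*)^2+\O(|k-k_*|^3)$, and the gap lies on the side $\sigma(E_*-E)>0$. At energy $E_b(k)$ the monodromy matrix has trace $2\cos2\pi k$, and no nonzero solution decays exponentially at $+\infty$.

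The next two lemmata are proved in Appendix~\ref{app:edge}.

\begin{Lemma}\label{lem:p}
There is a function $p\in C^1$ with $p(x+1)=\pm p(x)$ such that $xu+p$ solves $H_0\psi=E_*\psi$. The matrix
\[
\mathsf M=\begin{pmatrix}u&p\\ u'&u+p'\end{pmatrix}
\]
has determinant $A$.
\end{Lemma}

\begin{Lemma}\label{lem:unif}
Let $K_*=\sqrt{1+|E_*|}$. One can choose $p$ so that, with $C$ depending only on an upper bound for $\|Q\|_{L^1(0,1)}$,
\[
\|u\|_\infty\le C,\qquad \frac{1+\|p\|_\infty}{|A|}\le\frac C{K_*},\qquad \sup_x\Big|\int_0^x(u^2-1)\Big|\le\frac C{K_*}.
\]
\end{Lemma}

\subsection{Localized defects}

\begin{Definition}
A real distribution $V$ is {\em localized} if $V=V_0+V_1'$, where
\[
v_j\ \equiv\ \|V_0\|_{L^1(I_j)}+\|V_1\|_{L^2(I_j)}
\]
is finite for every $j$ and tends to zero as $|j|\to\infty$. We fix such a decomposition and set
\[
\cV\ =\ u^2V_0-(u^2)'V_1\ =\ u^2V-(u^2V_1)' .
\]
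\end{Definition}

The reader may keep in mind the case $V_1=0$, in which $\cV=u^2V$. In all cases $\int_{I_j}|\cV|\lesssim v_j$.

A localized potential is a compact operator from $H^1$ to $H^{-1}$. Hence $H_\lambda$ is defined by its form on $H^1$ and has the same essential spectrum as $H_0$. Conversely, any relatively form-compact $V$ is localized, with $V_0=(1-\partial_x^2)^{-1}V$ and $V_1=-V_0'$. See \cite{HM,MV02} for such potentials.

Write $E=E_*-A\mu$. The equation $H_\lambda\psi=E\psi$ is equivalent to the following system for the locally absolutely continuous vector $Y=(\psi,\psi'-\lambda V_1\psi)^T$:
\begin{equation}\label{Ysys}
Y'=\begin{pmatrix}0&1\\Q-E_*&0\end{pmatrix}Y+
\begin{pmatrix}\lambda V_1&0\\A\mu+\lambda V_0-\lambda^2V_1^2&-\lambda V_1\end{pmatrix}Y .
\end{equation}
Put $Y=\mathsf M\,(\alpha,\beta)^T$, so that $\psi=\alpha u+\beta p$, and let $\mathsf N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Since $\mathsf Me^{x\mathsf N}$ is a fundamental matrix when $\lambda=\mu=0$, we obtain
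\begin{equation}\label{sys}
\binom\alpha\beta'=(\mathsf N+S)\binom\alpha\beta,\qquad \tr S=0,\qquad
S_{21}=\mu u^2+\frac{\lambda\cV-\lambda^2u^2V_1^2}{A}.
\end{equation}
Here $S$ is the last matrix in \eqref{Ysys} conjugated by $\mathsf M$, so $\|S\|_{L^1(I_j)}\lesssim|\mu|+\lambda v_j$ for $\lambda\le1$. When $V_1=0$, the system reads
\begin{equation}\label{sys0}
\alpha'=\beta-wp\psi,\qquad \beta'=wu\psi,\qquad w=\mu+\lambda V/A .
\end{equation}

\section{Validity of the homogenized description; main results}\label{sec:results}

Fix a localized $V$ and a real number $B$ with $AB<0$, and define $\kappa$ by \eqref{kappa}. We write eigenvalues as
\[
E=E_*-A\mu,\qquad \mu=\kappa^2z,
\]
and call $z$ the {\it depth} of $E$. The homogenized operator predicts depth $1$. Except in Theorem~\ref{thm:unif} and its corollary, we consider only eigenvalues with $0<\mu<\mu_0$, where $\mu_0$ is a small constant. Its value is immaterial, since a compact subset of the gap contains no spectrum for small $\lambda$. The error of the homogenized description of an eigenvalue $E$ is
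\[
e(\lambda,E)\ =\ |z-1|+\min_{\psi\in\ker(H_\lambda-E)}\big\|\psi-u\,e^{-\kappa|x|}\big\|_\infty .
\]
The general forms of \eqref{intro1} and of the quantity in \eqref{intro2} are
\begin{equation}\label{mean}
\lim_{R\to\infty}\ \frac1{R^2}\int_0^R\!\!\int_0^R\Big|\int_{-s}^t\cV\,dx-B\Big|^2ds\,dt=0
\end{equation}
and
\[
B_\infty=\lim_{X\to\infty}B_X,\qquad
B_X=\sup\Big\{\frac{-\sigma\int\cV f^2}{\|f\|\,\|f'\|}\ :\ 0\ne f\in H^1,\ f=0\text{ on }[-X,X]\Big\}.
\]
Rapidly oscillating test functions show that $B_X\in[0,\infty]$. We put $z_\infty=(B_\infty/B)^2$.

\begin{Theorem}[Characterization]\label{thm:iff}
Let $V$ be localized and $AB<0$. The following are equivalent.
\begin{enumerate}
\item[\rm(I)] There is $\tau\in(0,1)$ such that, for all small $\lambda>0$, $H_\lambda$ has exactly one eigenvalue $E^\lambda$ of depth in $[1-\tau,1+\tau]$, and $e(\lambda,E^\lambda)\to0$ as $\lambda\to0$.
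\item[\rm(II)] Condition \eqref{mean} holds and $B_\infty<|B|$.
\end{enumerate}
In that case $E^\lambda$ is simple. For any $z_1\in(z_\infty,1)$ and all small $\lambda$, it is the only eigenvalue of depth greater than $z_1$. On the other hand, every $z\in(0,z_\infty)$ is a limit of depths of eigenvalues along some sequence $\lambda_n\to0$.
\end{Theorem}

To measure the error, set
\[
U=-\frac{2\cV}B,\qquad \Phi(x)=\sgn x+\int_0^xU,\qquad \Phi_R=\Phi-\frac1{2R}\int_{-R}^R\Phi,
\]
and, for $R\ge1$,
\[
\eta(R)=\frac1R\int_{-R}^R\Phi_R^2+\frac1R\max_{|x|\le R}\Big|\int_0^x\Phi_R\Big|,\qquad
\nu(R)=\frac1R\Big(1+\sum_{|j|\le R}v_j\Big).
\]
Let $\eta^*(R)$ and $\nu^*(R)$ be the suprema of $\eta$ and $\nu$ over $[R,\infty)$. One always has $\nu^*(R)\to0$.

Condition \eqref{mean} is equivalent to $\eta^*(R)\to0$. Indeed, $\Phi(t)-\Phi(-s)=-\frac2B(\int_{-s}^t\cV-B)$. The mean square of this difference over $[0,R]^2$ lies between the first term of $\eta(R)$ and twice that term. The second term of $\eta(R)$ is at most the square root of the first.

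\begin{Theorem}[Two-sided error estimate]\label{thm:rate}
Under the conditions of Theorem~\ref{thm:iff}, for all small $\lambda$,
\[
\sup_{0<\lambda'\le\lambda}e(\lambda',E^{\lambda'})+\nu^*(1/\kappa)\ \approx\ \eta^*(1/\kappa)+\nu^*(1/\kappa).
\]
\end{Theorem}

If $V\in L^1$, the term $\nu^*(1/\kappa)$ is simply of order $\lambda$.

\begin{Corollary}\label{cor:classes}
In each of the following cases, assume $AB<0$. Then {\rm(I)} holds, and $z_\infty=0$.
\begin{enumerate}
\item[\rm(a)] $V\in L^1_{\rm loc}$ is localized, and $\int_{-s}^tu^2V\to B$ as $s,t\to\infty$.
\item[\rm(b)] $(1+|x|)^sV\in L^1$ for some $s\in(0,1]$, and $B=\int u^2V$. In this case
\[
E^\lambda=E_*-\frac{B^2}{4A}\lambda^2+\O(\lambda^{2+s}),\qquad \|\psi^\lambda-ue^{-\kappa|x|}\|_\infty=\O(\lambda^s).
\]
No larger exponent is valid for both estimates throughout this class. Moreover, for every such $V$ and every normalization of $\psi^\lambda$, one has $\|\psi^\lambda-ue^{-\kappa|x|}\|_\infty\gtrsim\lambda$.
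\item[\rm(c)] $Q\equiv0$, $\widehat V\in W^{1,\infty}$ and $B=\widehat V(0)$, where $\widehat V(\xi)=\int e^{-2\pi ix\xi}V\,dx$. In this case $e(\lambda,E^\lambda)=\O(\lambda\log(1/\lambda))$.
\end{enumerate}
\end{Corollary}

Case (c) is the setting of \cite[Theorem 3.1]{DVW}, where the bound is $\O(\lambda^{1/2})$.

The constant $B_\infty$ has the following concrete meaning. Let $F(x)=\sigma\int_0^x\cV$ and, for a compact interval $I$, let
\[
d(I)=\inf_{G\text{ nondecreasing}}\Big(\frac1{|I|}\int_I|F-G|^2\Big)^{1/2},\qquad
d_X=\sup_{I\subset\{|x|\ge X\}}d(I),\qquad d_\infty=\lim_{X\to\infty}d_X .
\]

\begin{Proposition}\label{prop:mono}
One has $\frac1{12}d_\infty\le B_\infty\le2\pi d_\infty$.
\end{Proposition}

\begin{Remark}[Examples]
Let $Q\equiv0$. The potential $V=-\cos(x^2)$ does not decay, but it is localized, because its primitive has limits at $\pm\infty$. Corollary~\ref{cor:classes} gives a ground state energy $-\frac\pi8\lambda^2(1+o(1))$.

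The condition on $B_\infty$ is not redundant. Take $V_c\in C_c^\infty$ with $B=\int V_c<0$, a nonzero $\varphi\in C_c^\infty(0,1)$, and
\[
V=V_c+t\sum_{j\ge1}\frac1j\,\varphi'\Big(\frac{x-2^j}j\Big),\qquad t>0.
\]
The sum has a bounded primitive supported on a set of density zero, so \eqref{mean} holds for every $t$. Also $B_\infty=tb$, where $b<\infty$ by Proposition~\ref{prop:mono}, and $b>0$ because $\|f\|\|f'\|$ is invariant under dilations. Hence {\rm(I)} holds precisely for $t<|B|/b$.
\end{Remark}

Our last theorem is not asymptotic, and its constants do not depend on the edge.

\begin{Theorem}[Uniformity in the gap]\label{thm:unif}
For every $M$ there is $C=C(M)$ with the following property. Let $\|Q\|_{L^1(0,1)}\le M$, and let $E_*$ be any edge of any open gap. Let $V\in L^1$ and $B=\int u^2V$ satisfy $AB<0$ and $\|V\|_{L^1}\le M|B|$. Let $\lambda>0$ satisfy
\[
\gamma\ \equiv\ \frac{\lambda|B|}{\sqrt{1+|E_*|}}+\frac1{|B|}\int|V(x)|\min(1,\kappa|x|)\,dx\ \le\ \frac1C .
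\]
Then $H_\lambda$ has exactly one eigenvalue of depth $z\in[1/4,4]$. It lies in the gap adjacent to $E_*$, and it has an eigenfunction $\psi$ such that
\[
|z-1|\le C\gamma,\qquad |\psi(x)-u(x)e^{-\kappa|x|}|\le C\gamma\,e^{-\kappa|x|/2}\quad(x\in\RR).
\]
\end{Theorem}

\begin{Corollary}\label{cor:allgaps}
Let $V\in L^1$ and $\int V\ne0$. There is $t_0>0$ such that the conclusions of Theorem~\ref{thm:unif} hold at every edge with $AB<0$, whenever $t=\lambda/\sqrt{1+|E_*|}\le t_0$. Moreover, $\gamma\lesssim\int|V|\min(1,t(1+|x|))\,dx$. All constants, including $t_0$, depend only on $Q$ and $V$.
\end{Corollary}

\section{Key technical results}\label{sec:tech}

\subsection{Exact reduction to a semibounded form}

For $f\in H^1$, let $\Pi f$ be its piecewise linear interpolant at the integers, and put $|f|_j=\max_{I_j}|f|$. Note that $\lambda\cV/A=\kappa U$, and set $\omega_j=\mu+\kappa v_j$.

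\begin{Proposition}\label{prop:red}
There are $\kappa_0,\mu_0>0$ and, for $0<\kappa\le\kappa_0$ and $0<\mu<\mu_0$, a bounded symmetric form $q=q_{\kappa,\mu}$ on $H^1$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $q[f,g]=\int\big(f'g'+(\mu+\kappa U)fg\big)dx+\mathcal R[f,g]$, where
\[
|\mathcal R[f,g]|\lesssim\sum_j\omega_j\Big(|f|_j\|g'\|_{L^1(I_j)}+\|f'\|_{L^1(I_j)}|g|_j+\omega_j|f|_j|g|_j\Big).
\]
\item[\rm(b)] There is a linear bijection $f\mapsto\psi_f$ from $\ker q$ onto $\ker(H_\lambda-E_*+A\mu)$. Every $f\in\ker q$ satisfies $f=\Pi f$ and, if $\mu\le\kappa$,
\[
\|\psi_f-ue^{-\kappa|x|}\|_\infty+\kappa\ \approx\ \|f-e^{-\kappa|x|}\|_\infty+\kappa .
\]
\item[\rm(c)] The index of $q$ is finite. It equals the number of eigenvalues $E_*-A\mu'$ of $H_\lambda$ with $\mu<\mu'<\mu_0$, counted with multiplicity. It is constant near any $(\kappa,\mu)$ at which $\ker q=\{0\}$.
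\item[\rm(d)] If $g\in H^1$ has compact support, and some $f\in\ker q$ is positive on every $I_j$ meeting that support, then $q[g]\ge0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In the construction we also allow $\kappa=0$ or $\mu=0$. On $I_j$ the propagator of \eqref{sys} is $e^{(x-j)\mathsf N}+\O(\omega_j)$. So, for small $\kappa_0$ and $\mu_0$, there is a unique solution $(\alpha_f,\beta_f)$ on $I_j$ with $\alpha_f=f$ at both endpoints, and
\begin{equation}\label{cell}
|\alpha_f-\Pi f|+|\beta_f-(\Pi f)'|\lesssim\omega_j|\Pi f|_j\qquad\text{on }I_j .
\end{equation}
The function $\beta_f$ may jump at the integers. Put $\psi_f=\alpha_fu+\beta_fp$. For $0<t<1$,
\begin{equation}\label{psif}
(\pm1)^j\psi_f(j+t)=f(j)u(t)+\big(f(j+1)-f(j)\big)\big(tu(t)+p(t)\big)+\O(\omega_j|\Pi f|_j).
\end{equation}
Since $u$ and $tu+p$ are linearly independent,
\begin{equation}\label{equiv}
\|\psi_f\|_{L^2(I_j)}\approx\|\psi_f\|_{L^\infty(I_j)}\approx|\Pi f|_j .
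\end{equation}
Define
\begin{equation}\label{Jj}
J_j[f,g]=\big[\beta_f\alpha_g\big]_j^{j+1}=\int_{I_j}\Big((1+S_{12})\beta_f\beta_g+S_{21}\alpha_f\alpha_g\Big);
\end{equation}
the second equality uses $\tr S=0$. The sum $J=\sum_jJ_j$ depends only on values at the integers. It is the form of a bounded Jacobi matrix $J(\kappa,\mu)$ on $\ell^2(\ZZ)$, which is norm continuous in $(\kappa,\mu)$, and $J(0,0)[f]=\sum_j(f(j+1)-f(j))^2$. We set
\[
q[f,g]=\int(f-\Pi f)'(g-\Pi g)'+J[f,g].
\]
Then $q$ and $J$ have the same index, and $\ker q$ consists of the interpolants of the elements of $\ker J$.

(a) Insert \eqref{sys} and \eqref{cell} into \eqref{Jj}. Use $|f-\Pi f|+|(\Pi f)'|\lesssim\|f'\|_{L^1(I_j)}$ and $|(\Pi f)'|\le2|f|_j$ on $I_j$. Up to the stated error, $J_j[f,g]$ equals $\int_{I_j}\big((\Pi f)'(\Pi g)'+(\mu u^2+\kappa U)fg\big)$. We may replace $\mu u^2$ by $\mu$ because $\int_{I_j}(u^2-1)=0$. Finally, $(f-\Pi f)'$ is orthogonal to $(\Pi g)'$.

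(b) The equation $Jf=0$ says that $\beta_f$ has no jumps, that is, that $(\alpha_f,\beta_f)$ solves \eqref{sys} on $\RR$. By \eqref{cell} and \eqref{equiv}, a global solution has $\psi\in H^1$ exactly when $(\alpha(j))\in\ell^2$. This gives the bijection. For $g=e^{-\kappa|x|}$ we have $\|g-\Pi g\|_\infty+\|\psi_g-ug\|_\infty\lesssim\kappa$ by \eqref{cell}, while $\|\psi_f-\psi_g\|_\infty\approx\|f-\Pi g\|_\infty$ by \eqref{equiv}.

(c) Let $\mu_1<\mu_2$, with the same $\kappa$ and $f$. The Wronskian identity for \eqref{Ysys} and $\det\mathsf M=A$ give
\[
J_j^{(2)}[f]-J_j^{(1)}[f]=\big[\alpha_f^{(1)}\beta_f^{(2)}-\alpha_f^{(2)}\beta_f^{(1)}\big]_j^{j+1}=(\mu_2-\mu_1)\int_{I_j}\psi_f^{(1)}\psi_f^{(2)} .
\]
By \eqref{psif}, it follows that $J(\kappa,\mu_2)-J(\kappa,\mu_1)\ge c(\mu_2-\mu_1)$ for some $c>0$. In particular $J(0,\mu)\ge c\mu$, and $J(\kappa,\mu_0)>0$ after decreasing $\kappa_0$.

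Since $v_j\to0$, the difference $J(\kappa,\mu)-J(0,\mu)$ is compact. So the essential spectrum of $J(\kappa,\mu)$ lies in $[c\mu,\infty)$, and the index is finite. The min-max values of $J$ are continuous and strictly increasing in $\mu$. Those that are negative at $\mu$ vanish exactly once in $(\mu,\mu_0)$, and the others do not vanish there. Together with (b), this proves the counting formula. If the kernel is trivial, then $J$ is invertible, so its index is locally constant.

(d) The off-diagonal entries of $J$ are $-a_j$, with $a_j=1+\O(\omega_j)>0$. Write $g(j)=\chi_jf(j)$, with $\chi_j=0$ where $g(j)=0$. From $Jf=0$ we get
\[
q[g]\ge J[g]=\sum_ja_jf(j)f(j+1)(\chi_{j+1}-\chi_j)^2\ge0 .\qedhere
\]
\end{proof}

\subsection{The rescaled form}

We pass to the variable $y=\kappa x$ and let $z=\mu/\kappa^2$ range over a bounded subset of $(0,\infty)$. The form $\kappa^{-1}q$ becomes
\[
\sq_z=\sh_z+\sr,\qquad \sh_z[f,g]=\int\big(f'g'+(z+U_\kappa)fg\big)dy,\qquad U_\kappa(y)=\kappa^{-1}U(y/\kappa).
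\]
Its index, denoted by $N(\lambda,z)$, is the number of eigenvalues of depth greater than $z$. Let $v(y)=\kappa+v_j$ on the cell $\kappa I_j$, and let a bar denote averaging over each of these cells. A {\it weight} is a positive, locally Lipschitz function $\rho$ with $|\rho'|\le\rho$.

\begin{Lemma}\label{lem:R}
One has
\begin{equation}\label{R1}
|\sr[f,g]|\lesssim\int\Big(v\big(|fg|+|fg'|+|f'g|\big)+\kappa\,\overline{|f'|}\,|g'|\Big)dy .
\end{equation}
The function $v$ is bounded, and for fixed $a>0$,
\begin{equation}\label{R2}
\kappa+\int e^{-a|y|}v\,dy\lesssim\nu^*(1/\kappa).
\end{equation}
As $\lambda\to0$, uniformly over all weights $\rho$,
\begin{equation}\label{R3}
|\sr[f,g]|\le o(1)\,\|\rho f\|_{H^1}\|g/\rho\|_{H^1}.
\end{equation}
\end{Lemma}

\begin{proof}
We have $\omega_j\lesssim\kappa v$ and $v\lesssim1$. By Proposition~\ref{prop:red}(a), one cell contributes at most a constant times
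\[
v\big(\|f\|_\infty\|g'\|_{L^1}+\|f'\|_{L^1}\|g\|_\infty+\kappa\|f\|_\infty\|g\|_\infty\big),
\]
the norms being taken on that cell. At any point $y$ of the cell,
\[
\|f\|_\infty\le|f(y)|+\kappa\overline{|f'|},\qquad
\|f\|_\infty\|g\|_\infty\le|f(y)g(y)|+\|f\|_\infty\|g'\|_{L^1}+\|f'\|_{L^1}\|g\|_\infty .
\]
This gives \eqref{R1}. Next, $\kappa\le\nu(1/\kappa)$ and $\int_{-T}^Tv\lesssim T\nu^*(1/\kappa)$ for $T\ge1$, which gives \eqref{R2}. Since $v_j\to0$, we have $\sup_y\int_y^{y+1}v^2\to0$, and so $\|vf\|\le o(1)\|f\|_{H^1}$. A weight varies by a bounded factor on each cell, so \eqref{R3} follows from \eqref{R1} and the Cauchy--Schwarz inequality.
\end{proof}

The homogenized form and its ground state are
\[
\sh^0_z[f,g]=\int(f'g'+zfg)-2f(0)g(0),\qquad g_0(y)=e^{-|y|}.
\]
We have $\sh^0_1[g_0,\cdot]=0$ and $\|g_0\|=1$. Put $\phi(y)=\Phi_{1/\kappa}(y/\kappa)$. Then $U_\kappa=-2\delta_0+\phi'$, and
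\begin{equation}\label{etaphi}
\int_{-1}^1\phi=0,\qquad \eta(1/\kappa)=\int_{-1}^1\phi^2+\max_{|y|\le1}\Big|\int_0^y\phi\Big| .
\end{equation}
Let $\sP=\sq_z-\sh_z^0$. For fixed $\kappa$, the function $\phi$ grows at most linearly. So, whenever $fg$ decays exponentially,
\begin{equation}\label{Pdef}
\sP[f,g]=-\int\phi\,(fg)'+\sr[f,g].
\end{equation}

\begin{Lemma}\label{lem:P}
One has $\eta(R)\le4\eta(2R)$. If $\eps\equiv\eta^*(1/\kappa)+\nu^*(1/\kappa)\le1$, then
\begin{equation}\label{P0}
\int_{-T}^T\phi^2+\max_{|y|\le T}\Big|\int_0^y\phi\Big|\lesssim T^2\eps\qquad(T\ge1).
\end{equation}
Consequently, for fixed $a>0$ and any weight $\rho$,
\begin{equation}\label{P1}
|\sP[f,g]|\lesssim\sqrt\eps\ \|e^{a|y|}\rho f\|_{H^1}\|g/\rho\|_{H^1},
\end{equation}
and for $G\in H^1$ such that $G'$ has finite total variation $\operatorname{Var}G'$,
\begin{equation}\label{P2}
|\sP[g_0,G]|\lesssim\eps\,\big(\|G\|_\infty+\operatorname{Var}G'\big).
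\end{equation}
\end{Lemma}

\begin{proof}
The constant $\Phi_{2R}-\Phi_R$ is the mean of $\Phi_{2R}$ over $[-R,R]$. Its modulus is therefore at most twice the second term of $\eta(2R)$. This yields the first assertion. It also shows that $|\Phi_{2^nR}-\Phi_R|\le2n\eps$ for $R=1/\kappa$. So for $T=2^n$ the left side of \eqref{P0} is $\O(2^n(1+n)^2\eps)$, which proves \eqref{P0}.

By \eqref{P0} and \eqref{R2}, $\|e^{-a|y|}(|\phi|+v)\|\lesssim\sqrt\eps$. Thus \eqref{P1} follows from \eqref{Pdef}, \eqref{R1} and the embedding $H^1\subset L^\infty$. For \eqref{P2}, one more integration by parts and \eqref{P0} give
\[
\Big|\int\phi\,(g_0G)'\Big|\lesssim\eps\int(1+y^2)\,|d(g_0G)'|\lesssim\eps\big(\|G\|_\infty+\operatorname{Var}G'\big).
\]
The term $\sr[g_0,G]$ is bounded by \eqref{R1} and \eqref{R2}, since $\|G'\|_\infty\le\operatorname{Var}G'$.
\end{proof}

\section{Proof of Theorems \ref{thm:iff} and \ref{thm:rate}; sufficiency}\label{sec:suff}

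In this section we assume (II). Then $\eps=\eta^*(1/\kappa)+\nu^*(1/\kappa)\to0$. Fix $z_1\in(z_\infty,1)$.

\subsection{Coercivity on a hyperplane}

\begin{Lemma}\label{lem:coer}
There is $c_0>0$ such that $\sh_z[f]\ge c_0\|f\|_{H^1}^2$ for all $f\in H^1_*$, all $z\ge z_1$ and all small $\lambda$.
\end{Lemma}

\begin{proof}
We first work in the variable $x$. Choose $X$ large and $\theta>0$ small so that $b=2(1+2\theta)B_X/|B|<2\sqrt{z_1}$. Let $\chi=\min\big(1,\theta\log_+(|x|/X)\big)$. For $f\in H^1_*$, Hardy's inequality gives $\|(\chi f)'\|\le(1+2\theta)\|f'\|$. Also, $1-\chi^2$ has compact support and $f(x)^2\le|x|\|f'\|^2$. Therefore
\[
-\int Uf^2=-\int U(\chi f)^2-\int U(1-\chi^2)f^2\le b\|f\|\|f'\|+C\|f'\|^2 .
\]
In the variable $y$ this gives $\sh_z[f]\ge(1-C\kappa)\|f'\|^2-b\|f\|\|f'\|+z\|f\|^2$. The claim follows since $b^2<4z_1$.
\end{proof}

By \eqref{R3}, $\sq_z$ is also coercive on $H^1_*$ for $z\in[z_1,2]$. So there is a unique $f_z=g_0+r$ with $r\in H^1_*$ such that $\sq_z[f_z,\cdot]$ vanishes on $H^1_*$.

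Fix $a\in(0,1/4]$ with $a^2\le c_0/4$, and let $\rho=e^{a\min(|y|,L)}$. We have $\sh_z[r,\rho^2r]=\sh_z[\rho r]-\|\rho'r\|^2$. Hence Lemma~\ref{lem:coer}, \eqref{R3} and \eqref{P1} give
\[
\frac{c_0}2\|\rho r\|_{H^1}^2\le\sq_z[r,\rho^2r]=-(z-1)\int g_0\rho^2r-\sP[g_0,\rho^2r]\lesssim\big(|z-1|+\sqrt\eps\big)\|\rho r\|_{H^1}.
\]
Letting $L\to\infty$, we obtain
\begin{equation}\label{agmon}
\|e^{a|y|}r\|_{H^1}\lesssim|z-1|+\sqrt\eps .
\end{equation}

\subsection{The eigenvalue}

By \eqref{P1}, \eqref{P2} and \eqref{agmon},
\[
\sq_z[f_z]=\sq_z[f_z,g_0]=(z-1)\Big(1+\int rg_0\Big)+\sP[g_0,g_0]+\sP[r,g_0]=z-1+\O\big(|z-1|^2+\eps\big).
\]
The decomposition $H^1=\RR f_z\oplus H^1_*$ is orthogonal for $\sq_z$. So $N(\lambda,z)$ equals $1$ if $\sq_z[f_z]<0$, and $0$ otherwise. For a suitable constant $C$ and small $\lambda$, we conclude that
\[
N(\lambda,z_1)\le1,\qquad N(\lambda,1-C\eps)=1,\qquad N(\lambda,1+C\eps)=0 .
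\]
Thus there is exactly one eigenvalue $E^\lambda$ of depth $z>z_1$. It is simple, and $|z-1|\le C\eps$.

\subsection{The eigenfunction}

For this value of $z$, the kernel of $\sq_z$ is spanned by $f_z$. Estimate \eqref{agmon} gives only $\|r\|_\infty\lesssim\sqrt\eps$, and we improve it by duality. For $y_0\in\RR$ let $G(y)=\frac12(e^{-|y-y_0|}-e^{-|y|-|y_0|})$. Then $G\in H^1_*$, and $\|G\|_{H^1}$ and $\operatorname{Var}G'$ are bounded uniformly in $y_0$. By \eqref{P1}, \eqref{P2} and \eqref{agmon},
\[
r(y_0)=\sh^0_1[r,G]=\sh^0_1[f_z,G]=-(z-1)\int f_zG-\sP[g_0,G]-\sP[r,G]=\O(\eps).
\]
Proposition~\ref{prop:red}(b) now yields
\begin{equation}\label{upper}
e(\lambda,E^\lambda)\lesssim\eta^*(1/\kappa)+\nu^*(1/\kappa).
\end{equation}
In particular (I) holds, with any $\tau\in(0,1-z_1)$.

\section{Proof of Theorems \ref{thm:iff} and \ref{thm:rate}; necessity}\label{sec:nec}

\subsection{Two eigenpairs control the primitive of the defect}

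The next result does not assume that the eigenvalues are isolated. So \eqref{mean} is already necessary for the existence of eigenpairs with the homogenized asymptotics.

\begin{Proposition}\label{prop:conv}
Let $V$ be localized and $\lambda$ small. Let $E_1$ and $E_2$ be eigenvalues of $H_\lambda$ and $H_{2\lambda}$, respectively. If
\[
\delta\ \equiv\ e(\lambda,E_1)+e(2\lambda,E_2)+\nu^*(1/\kappa)
\]
is sufficiently small, then $\eta(1/\kappa)\lesssim\delta$.
\end{Proposition}

\begin{proof}
Let $z$ and $\tilde z$ be the two depths. We use the variable $y=\kappa x$ for both couplings. The form $\kappa^{-1}q_{2\kappa,4\kappa^2\tilde z}$ becomes $\tilde\sh+\tilde\sr$, where $\tilde\sr$ satisfies \eqref{R1} and
\begin{equation}\label{two}
\tilde\sh[g]=\int\big(g'^2+(4\tilde z+2U_\kappa)g^2\big)=2\sh_z[g]-\|g'\|^2+(4\tilde z-2z)\|g\|^2 .
\end{equation}
By Proposition~\ref{prop:red}(b), $\ker\sq_z$ contains a function $f=g_0+r$ with $\|r\|_\infty\lesssim\delta$. Likewise, the kernel of $\tilde\sh+\tilde\sr$ contains a function $\tilde f=g_0^2+\O(\delta)$. Since $f$ is linear on each cell, $\overline{|f'|}=|f'|$.

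\medskip\noindent{\it Step 1: a bound on $r'$.} Let $t=C_1\sqrt\delta$, $\chi=(g_0-t)_+$ and $D=\|\chi r'\|$. If $C_1$ is large, then $\tilde f>0$ on all cells meeting the support of $\chi$. So $(\tilde\sh+\tilde\sr)[\chi f]\ge0$ by Proposition~\ref{prop:red}(d). Also, the equation $\sq_z[f,\chi^2f]=0$ gives $\sh_z[\chi f]=\|\chi'f\|^2-\sr[f,\chi^2f]$. Inserting these two facts into \eqref{two}, we find
\begin{equation}\label{Lam}
0\le\Lambda[f]+\O(\delta)+\tilde\sr[\chi f]-2\sr[f,\chi^2f],\qquad
\Lambda[f]\equiv2\|\chi'f\|^2-\|(\chi f)'\|^2+2\|\chi f\|^2 .
\end{equation}
We have $|f|\lesssim1$, $\chi+|\chi'|\le2g_0$ and $|\chi f'|\le g_0+|\chi r'|$. By \eqref{R1} and \eqref{R2}, the last two terms of the inequality are therefore bounded by a constant times
\[
\int v\,g_0\big(g_0+|\chi r'|\big)+\kappa(1+D)^2\ \lesssim\ \delta+\sqrt\delta\,D+\kappa D^2 .
\]
The substitution $s=g_0(y)$ gives
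\[
\Lambda[g_0]=2\int_t^1\Big(2s^4-(2s^2-ts)^2+2(s-t)^2s^2\Big)\frac{ds}s=t^2(1-t^2)\lesssim\delta .
\]
Replacing $g_0$ by $f$ changes the first and third terms of $\Lambda$ by $\O(\delta)$. In the second term, $\int(\chi g_0)'(\chi r)'=\O(\delta)$ by integration by parts, since the total variation of $(\chi g_0)'$ is bounded uniformly in $t$. Hence $\Lambda[f]\le C\delta-\|(\chi r)'\|^2\le C'\delta-\frac12D^2$. Now \eqref{Lam} gives $D^2\lesssim\delta$. In particular,
\begin{equation}\label{rprime}
\int_{-1}^1r'^2\lesssim\delta .
\end{equation}

\medskip\noindent{\it Step 2: recovery of $\phi$.} On $[-1,1]$ we have $f\approx1$ and $|f'|\le1+|r'|$. Let $\zeta\in H^1_0(-1,1)$. The equation $\sq_z[f,\zeta/f]=0$, together with \eqref{Pdef} and $\sh^0_1[g_0,\cdot]=0$, gives
\begin{equation}\label{recover}
\int\phi\,\zeta'=\int r'\,(\zeta/f)'+\sr[f,\zeta/f]+\O\big(\delta\|\zeta\|_\infty\big).
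\end{equation}
We have $\|\zeta/f\|_{H^1}\lesssim\|\zeta'\|$. So the right side is $\O(\sqrt\delta\,\|\zeta'\|)$, by \eqref{rprime}, \eqref{R1} and \eqref{R2}. By \eqref{etaphi} we may take $\zeta'=\phi$ on $(-1,1)$, and we obtain $\int_{-1}^1\phi^2\lesssim\delta$.

Next let $I\subset[-1,1]$ be an interval, and take $\zeta'=\mathbf 1_I-|I|/2$ on $(-1,1)$. The left side of \eqref{recover} is then $\int_I\phi$. Write
\[
\frac\zeta f=\frac\zeta{g_0}-\frac{\zeta r}{fg_0}.
\]
The derivative of the first term has uniformly bounded variation, so it contributes $\O(\|r\|_\infty)$ to $\int r'(\zeta/f)'$. The derivative of the second term is $\O(\delta+|r'|)$, so it contributes $\O(\delta)$ by \eqref{rprime}. Finally,
\[
|\sr[f,\zeta/f]|\lesssim\int_{-1}^1\Big(v(1+|r'|)+\kappa(1+|r'|)^2\Big)\lesssim\delta .
\]
Thus $|\int_I\phi|\lesssim\delta$, and the proposition follows from \eqref{etaphi}.
\end{proof}

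\subsection{An empty window controls the defect at infinity}

\begin{Proposition}\label{prop:window}
Let $V$ be localized and satisfy \eqref{mean}. Let $0<z_-<z_+<\infty$, and suppose that for all small $\lambda$ no eigenvalue has depth in $[z_-,z_+]$. Then $z_\infty<z_+$.
\end{Proposition}

\begin{proof}
Since different scales will be compared, we return to the variable $x$. With $\ell=1/\kappa$, the form $\sh_z$ becomes
\[
h_{\ell,z}[f]=\ell\|f'\|^2+\frac z\ell\|f\|^2+\int Uf^2 .
\]
Let $n(\ell,z)$ be its index on $H^1$.

\medskip\noindent{\it Step 1: the index is constant.} By Proposition~\ref{prop:red}(b) and (c), there is an integer $N_0$ such that $N(\lambda,z_-)=N(\lambda,z_+)=N_0$ for all small $\lambda$. Choose $\theta>0$ so small that
\[
z_1\equiv(1+\theta)^2z_-\ <\ z_3\equiv(1-\theta)^2z_+ .
\]
For $z=z_\pm$ and large $\ell$, estimate \eqref{R3} bounds $|\sr[f]|$ by $\theta(\ell\|f'\|^2+z\ell^{-1}\|f\|^2)$. Hence
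\[
n\big((1+\theta)\ell,z_1\big)\le N(\lambda,z_-),\qquad N(\lambda,z_+)\le n\big((1-\theta)\ell,z_3\big).
\]
As $n$ is nonincreasing in $z$, there is $\ell_0$ such that
\begin{equation}\label{const}
n(\ell,z_1)=n(\ell,z_3)=N_0\qquad(\ell\ge\ell_0).
\end{equation}

Fix $z_2\in(z_1,z_3)$ and define $K$ by $\pi^2/(4K^2)=z_3-z_2$. Given $X$ and $\ell$, let $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$, where $\vartheta=\frac\pi2\min\big(1,(|x|-X)_+/(K\ell)\big)$. Then $\chi_1$ vanishes for $|x|\ge X+K\ell$, and $\chi_2$ vanishes for $|x|\le X$. The IMS formula gives
\begin{equation}\label{IMS}
h_{\ell,z_3}[f]\ \ge\ h_{\ell,z_2}[\chi_1f]+h_{\ell,z_2}[\chi_2f].
\end{equation}

\medskip\noindent{\it Step 2: induction on the scale.} Put $\ell_i=(z_2/z_1)^i\ell_0$, so that
\begin{equation}\label{mon}
h_{\ell,z_2}\ge h_{\ell_i,z_1}\qquad(\ell_i\le\ell\le\ell_{i+1}).
\end{equation}
Let $X_0$ be large and $X_{i+1}=X_i+K\ell_{i+1}$. We claim that, for every $i$,
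\begin{itemize}
\item[(a$_i$)] $h_{\ell_i,z_1}$ has index $N_0$ on $H^1_0(-X_i,X_i)$;
\item[(b$_i$)] $h_{\ell_i,z_1}[f]\ge0$ for all $f$ vanishing on $[-X_i,X_i]$.
\end{itemize}
Assertion (a$_0$) holds for large $X_0$, because compactly supported functions are dense in $H^1$. Assertion (a$_i$) implies (b$_i$), since otherwise the index on $H^1$ would exceed $N_0$.

Now assume (b$_i$), and apply \eqref{IMS} with $X=X_i$ and $\ell=\ell_{i+1}$. The last term is nonnegative by \eqref{mon}, so $h_{\ell_{i+1},z_3}[f]\ge h_{\ell_{i+1},z_1}[\chi_1f]$. By \eqref{const}, the left side is negative definite on a subspace of dimension $N_0$. The map $f\mapsto\chi_1f$ is therefore injective on that subspace, and $h_{\ell_{i+1},z_1}$ is negative definite on its image. This proves (a$_{i+1}$).

The $\ell_i$ grow geometrically, so $X_i\le T\ell_i$ for a fixed $T$. By (b$_i$) and \eqref{mon},
\begin{equation}\label{outer}
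h_{\ell,z_2}[f]\ge0\qquad\text{if }\ell\ge\ell_0\text{ and }f=0\text{ on }[-T\ell,T\ell].
\end{equation}

\medskip\noindent{\it Step 3: conclusion.} In the variable $y$, let $f\in H^1_*$ be supported in $|y|\le T+K$. By \eqref{mean} and \eqref{P0},
\[
\Big|\int U_\kappa f^2\Big|=\Big|\int\phi\,(f^2)'\Big|\le o(1)\|f\|_{H^1}^2,
\]
so $\sh_{z_2}[f]\ge0$ for small $\lambda$. Combine this with \eqref{outer} and with \eqref{IMS} for $X=T\ell$. We obtain $L$ such that $h_{\ell,z_3}\ge0$ on $H^1_*$ for all $\ell\ge L$.

Finally, let $f\ne0$ vanish on $[-X,X]$, and put $\ell=\sqrt{z_3}\,\|f\|/\|f'\|$. If $\ell\ge L$, we get $-\int Uf^2\le2\sqrt{z_3}\,\|f\|\|f'\|$. If $\ell<L$, then $\|f\|\lesssim\|f'\|$, and
\[
\int|U|f^2\lesssim\sup_{|j|\ge X-1}v_j\ \big(\|f\|^2+\|f\|\|f'\|\big)\lesssim\sup_{|j|\ge X-1}v_j\ \|f\|\|f'\| .
\]
Letting $X\to\infty$ gives $2B_\infty/|B|\le2\sqrt{z_3}$. Thus $z_\infty\le z_3<z_+$.
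\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Section~\ref{sec:suff} shows that (II) implies (I), together with simplicity and uniqueness. Assume (I). Proposition~\ref{prop:conv} gives $\eta(R)\to0$, which is \eqref{mean}. For small $\lambda$ no eigenvalue has depth in $[1-\tau,1-\tau/2]$, so $z_\infty<1$ by Proposition~\ref{prop:window}. This proves (II).

If some $z\in(0,z_\infty)$ were not a limit of depths, there would be an empty window around $z$ with $z_+<z_\infty$. This contradicts Proposition~\ref{prop:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The upper bound follows from \eqref{upper}, whose right side is nondecreasing in $\lambda$. For the lower bound, apply Proposition~\ref{prop:conv} to every coupling at most $\lambda/2$. This bounds $\eta^*(2/\kappa)$ by a constant times the left side of the asserted estimate. By Lemma~\ref{lem:P}, $\eta^*(1/\kappa)\le4\eta^*(2/\kappa)$.
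\end{proof}

\section{Proof of Theorem \ref{thm:unif}; estimates uniform in the gap}\label{sec:unif}

In this section all constants depend only on $M$. Put $W=-2V/B$, so that $U=u^2W$ and $\int U=-2$. By the hypotheses and Lemma~\ref{lem:unif},
\begin{equation}\label{small}
\|u\|_\infty+\|W\|_{L^1}\lesssim1,\qquad \kappa(1+\|p\|_\infty)+\int|W|\min(1,\kappa|x|)\lesssim\gamma .
\end{equation}
Let $z=\theta^2$ with $\theta\in[1/2,2]$. In \eqref{sys0} we have $w=\kappa(W+\kappa\theta^2)$. In terms of $m=\beta/(\kappa\alpha)$, that system becomes
\begin{equation}\label{ric}
m'=(W+\kappa\theta^2)(u+\kappa pm)^2-\kappa m^2,\qquad
\frac{\alpha'}\alpha=\kappa m-\kappa p\,(W+\kappa\theta^2)(u+\kappa pm).
\end{equation}

\subsection{The decaying solutions}

On $[0,\infty)$ we look for $m=-\theta-T+r$, where $T(x)=\int_x^\infty U$. The first equation in \eqref{ric} becomes $r'-2\kappa\theta r=\mathcal N(r)$, with
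\[
\mathcal N(r)=\kappa\theta^2(u^2-1)-2\kappa\theta T-\kappa(r-T)^2+\kappa pm\,(W+\kappa\theta^2)(2u+\kappa pm).
\]
It suffices to find a bounded continuous fixed point of
\[
\mathcal Gr(x)=-\int_x^\infty e^{-2\kappa\theta(t-x)}\mathcal N(r)(t)\,dt .
\]
The function $u^2-1$ has a bounded primitive, so the first term of $\mathcal N$ contributes $\O(\kappa)$. Next, $|T|\lesssim1$, and Fubini's theorem gives, for $x\ge0$,
\begin{equation}\label{tails}
\kappa\int_x^\infty e^{-\kappa(t-x)}|T(t)|\,dt\lesssim\gamma,\qquad \kappa\int_0^x|T|\lesssim\gamma(1+\kappa x).
\end{equation}
For $\|r\|_\infty\le1$, the last term of $\mathcal N$ contributes $\O(\gamma)$ both to $\mathcal G$ and to its Lipschitz constant, by \eqref{small}. So on the ball $\|r\|_\infty\le s\le1$ we have $\|\mathcal Gr\|_\infty\le C_1(\gamma+s^2)$, and the Lipschitz constant is at most $C_1(\gamma+s)$. For small $\gamma$, the map $\mathcal G$ is thus a contraction of the ball of radius $2C_1\gamma$. Its fixed point depends continuously on $\theta$.

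Denote the resulting solution by $m_+$, and solve the second equation in \eqref{ric} with $\alpha(0)=1$. By \eqref{small} and \eqref{tails}, the corresponding solution of $H_\lambda\psi=E\psi$ on $[0,\infty)$ is
\begin{equation}\label{jost}
\psi_+=\alpha\,(u+\kappa pm_+)=\big(u+\O(\gamma)\big)\exp\big(-\theta\kappa|x|+\O(\gamma)(1+\kappa|x|)\big).
\end{equation}
Its derivative also decays exponentially. The same argument on $(-\infty,0]$ gives $m_-=\theta+\int_{-\infty}^xU+\O(\gamma)$ and a solution $\psi_-$ of the same form.

This construction uses only \eqref{small}. It therefore also applies with $W=0$, $\theta=2$ and any $\kappa'\in(0,\kappa]$ in place of $\kappa$. So $H_0\psi=E\psi$ has an exponentially decaying solution at every depth in $(0,4]$, and all these energies lie in the gap adjacent to $E_*$.

\subsection{Matching}

The Wronskian of two solutions in $H^1$ of a half-line is constant and integrable, hence zero. So $E$ is an eigenvalue if and only if the continuous function
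\[
\theta\ \mapsto\ m_+(0)-m_-(0)=-2\theta-\int U+\O(\gamma)=2(1-\theta)+\O(\gamma)
\]
vanishes. For small $\gamma$ it has a zero in $[1/2,2]$, and every zero satisfies $\theta=1+\O(\gamma)$. By \eqref{jost}, the corresponding eigenfunction is $ue^{-\kappa|x|}+\O(\gamma e^{-\kappa|x|/2})$.

Any two such eigenfunctions satisfy $\kappa\int\psi_1\psi_2=1+\O(\gamma)\ne0$. They are not orthogonal, so the eigenvalue is unique. This proves Theorem~\ref{thm:unif}.\qed

\appendix

\section{Solutions at a band edge: proof of Lemmata \ref{lem:p} and \ref{lem:unif}}\label{app:edge}

\begin{proof}[Proof of Lemma~\ref{lem:p}]
Let $\tilde u$ be any solution of $H_0\tilde u=E_*\tilde u$ with $u\tilde u'-u'\tilde u=1$. The solution $\pm\tilde u(x+1)-\tilde u(x)$ has zero Wronskian with $u$, so it equals $cu$ for some $c$. Since $E_*$ is simple, $c\ne0$. Then $p=\tilde u/c-xu$ has the required periodicity, and $\det\mathsf M=1/c$.

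It remains to show that $c=1/A$. In the frame $\mathsf M$, the equation $H_0\psi=E\psi$ takes the form \eqref{sys0} with the constant $w=c(E_*-E)$. Its coefficient matrix is $\mathsf N+wS_0$, where $S_0=\left(\begin{smallmatrix}-up&-p^2\\u^2&up\end{smallmatrix}\right)$. By Duhamel's formula, the propagator over $[0,1]$ has trace
\[
2+w\int_0^1\tr\big(e^{\mathsf N}S_0\big)+\O(w^2)=2+w+\O(w^2).
\]
Since $\mathsf M(1)=\pm\mathsf M(0)$, this trace equals $2\cos2\pi(k-k_*)$ at $E=E_b(k)$. Comparing the coefficients of $(k-k_*)^2$ gives $cA=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unif}]
With norms taken on $(0,1)$, we have $\|u'\|^2=E_*-\int_0^1Qu^2$ and $\|u\|_\infty^2\le1+2\|u'\|$. Hence $E_*\ge-C$ and $\|u'\|\le CK_*$. In particular, $\tilde Q=Q+K_*^2-E_*$ satisfies $\|\tilde Q\|_{L^1(0,1)}\le C$.

For a solution $\psi$ of $H_0\psi=E_*\psi$, put $\mathcal E_\psi=\psi^2+K_*^{-2}\psi'^2$. Then $|\mathcal E_\psi'|\le K_*^{-1}|\tilde Q|\mathcal E_\psi$, so $\mathcal E_\psi=\mathcal E_\psi(0)e^{\O(1/K_*)}$ on $[0,2]$. Since $1\le\int_0^1\mathcal E_u\le C$, we get $\mathcal E_u\approx1$. This bounds $u$.

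Choose $\tilde u$ with initial data $\big(-K_*^{-2}u'(0),u(0)\big)/\mathcal E_u(0)$. Then $\mathcal E_{\tilde u}(0)\approx K_*^{-2}$, so $|\tilde u|\le C/K_*$ on $[0,2]$. The identities $u/A=\pm\tilde u(\cdot+1)-\tilde u$ and $p/A=\tilde u-xu/A$ give the second bound.

Finally, $(uu')'=K_*^2(\mathcal E_u-2u^2)+\tilde Qu^2$ and $|uu'|\le CK_*$. Hence $2\int_0^xu^2=x\,\mathcal E_u(0)+\O(1/K_*)$ on $[0,1]$. Taking $x=1$ shows that $\mathcal E_u(0)=2+\O(1/K_*)$, and the third bound follows.
\end{proof}

\section{Distance to monotone functions: proof of Proposition \ref{prop:mono}}

We show that $\frac1{12}d_X\le B_X\le2\pi d_X$ for every $X>0$. Recall that $F'=\sigma\cV$.

\medskip\noindent{\it The upper bound.} Let $I\subset\{|x|\ge X\}$, $f\in H^1_0(I)$, and let $G\in L^2(I)$ be nondecreasing. Then $\int G\,(f^2)'\le0$, so $-\int F'f^2\le\int(F-G)(f^2)'$. Since $\|f\|_\infty\le\frac12|I|^{1/2}\|f'\|$, we obtain
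\[
-\int F'f^2\le d_X|I|\,\|f'\|^2 .
\]
Now let $f\in H^1$ vanish on $[-X,X]$, and let $\chi(x)=\sqrt{2/R}\,\cos(\pi x/R)\mathbf 1_{|x|<R/2}$. Apply the last inequality to $\chi(\cdot-t)f$ on each half-line, and integrate over $t\in\RR$. This gives
\[
-\int F'f^2\le d_X\big(R\|f'\|^2+\pi^2R^{-1}\|f\|^2\big).
\]
Optimizing over $R$ yields $B_X\le2\pi d_X$.

\medskip\noindent{\it The lower bound.} Let $I\subset\{|x|\ge X\}$. Let $P$ be a primitive of $F$ on $I$, and let $P_c$ be its greatest convex minorant. Then $G=P_c'$ is bounded and nondecreasing, and $g=P-P_c$ is a nonnegative element of $H^1_0(I)$. On each component of $\{g>0\}$, the function $G$ is constant and $g'$ has integral zero. Also $g'=0$ almost everywhere on $\{g=0\}$. So $\int Gg'=0$, and
\begin{equation}\label{dual}
\|F-G\|_{L^2(I)}^2=\|g'\|^2=\int Fg'=-\int F'g .
\end{equation}

We write $g$ as a sum of squares by truncation along its level sets, in the manner of Maz'ya \cite{Mazya}. For $j\in\ZZ$ let $\Omega_j=\{e^{j-1}<g<e^{j+1}\}$ and
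\[
f_j=\sqrt g\,\cos\big(\tfrac\pi2(\log g-j)\big)\,\mathbf 1_{\Omega_j}\ \in\ H^1_0(I).
\]
Then $g=\sum_jf_j^2$, and
\[
\|f_j\|\le e^{(j+1)/2}|\Omega_j|^{1/2},\qquad \|f_j'\|\le\tfrac{1+\pi}2\,e^{-(j-1)/2}\|g'\|_{L^2(\Omega_j)} .
\]
Each point lies in at most two of the sets $\Omega_j$. By the Cauchy--Schwarz inequality,
\[
-\int F'g\le B_X\sum_j\|f_j\|\|f_j'\|\le e(1+\pi)B_X|I|^{1/2}\|g'\| .
\]
Since $e(1+\pi)<12$, identity \eqref{dual} gives $d(I)\le12B_X$.\qed

\section{Proof of Corollaries \ref{cor:classes} and \ref{cor:allgaps}}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Suppose that $\int_{-s}^t\cV\to B$ as $s,t\to\infty$. Then \eqref{mean} holds and $d_\infty=0$, so (II) holds with $B_\infty=0$. Moreover, $\Phi$ has the same limit $c$ at $+\infty$ and at $-\infty$. With $\Psi=\Phi-c$,
\begin{equation}\label{etabound}
\eta(R)\le\frac1R\int_{-R}^R\Psi^2+\frac2R\max_{|x|\le R}\Big|\int_0^x\Psi\Big| .
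\end{equation}

(a) The function $\int_0^xu^2V-u^2V_1$ is a primitive of $\cV$. Its oscillation on $I_j$ is $\O(v_j)$, and its mean on $I_j$ differs from that of $\int_0^xu^2V$ by $\O(v_j)$. So the two functions have the same limits at $\pm\infty$, and $\int_{-s}^t\cV\to B$.

(b) Take $V_1=0$, so that $\nu(R)\approx1/R$. We have $|\Psi(x)|\le\int_{|t|\ge|x|}|U|$. By \eqref{etabound},
\[
\eta(R)\lesssim\int|V|\min(1,|x|/R)\lesssim R^{-s},
\]
and the upper bounds follow from Theorem~\ref{thm:rate}.

If $s<s'<1$, the potential $V=-\sigma(1+|x|)^{-1-s'}$ belongs to the class. For this potential,
\[
3R\,\eta(R)\ \ge\ \int_0^{R/2}\Phi-\int_{R/2}^R\Phi\ =\ \int_0^R|U|\min(x,R-x)\,dx\ \gtrsim\ R^{1-s'} .
\]
By Theorem~\ref{thm:rate}, the error is not $o(\lambda^{s'})$. So the exponent is optimal for $s<1$.

Optimality for $s=1$ follows from the last assertion of (b), which we now prove. Suppose that $\|\psi^\lambda-ue^{-\kappa|x|}\|_\infty=o(\lambda)$ along a sequence. Then $(\psi^\lambda-u)/\kappa\to-|x|u$ locally uniformly. Apply $H_0-E_*$ and use the eigenvalue equation. In the limit we get, in the sense of distributions,
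\[
2u(0)\delta_0+2\sgn(x)\,u'=\frac{2A}B\,Vu .
\]
The right side is an integrable function. So $u(0)=0$, and the periodic function $|u'|$ is integrable on $\RR$. Hence $u\equiv0$, a contradiction.

(c) Take $V_0=(1-\partial_x^2)^{-1}V$ and $V_1=-V_0'$. Both have Fourier transforms in $H^1$, so $(1+|x|)V_i\in L^2$ and $\sum_jv_j<\infty$. Thus $\cV=V_0\in L^1$, $\int\cV=B$ and $\nu(R)\approx1/R$. Moreover,
\[
\widehat\Psi(\xi)=\frac{\widehat U(\xi)-\widehat U(0)}{2\pi i\xi}=\O\Big(\frac1{1+|\xi|}\Big).
\]
Hence $\Psi\in L^2$ and $|\int_0^x\Psi|\le\int|\widehat\Psi|\min(|x|,|\xi|^{-1})\,d\xi\lesssim\log(2+|x|)$. The claim follows from \eqref{etabound} and Theorem~\ref{thm:rate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allgaps}]
By Lemma~\ref{lem:unif}, the functions $u^2$ are uniformly bounded and converge weak-$*$ to $1$ as $E_*\to\infty$. So $B\to\int V\ne0$. There are finitely many edges below any given energy. Hence $|B|$ is bounded above and below over all edges with $AB<0$, and a single $M$ serves for all of them. Finally, $\kappa\lesssim t$ by Lemma~\ref{lem:unif}. This gives the stated bound on $\gamma$ for $t\le1$, and that bound tends to zero with $t$ by dominated convergence.
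\end{proof}

\end{document}
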